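\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb}
\title{{\bf Braided tensor category structure on categories of generalized modules from convergence at a single point}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{rema}{Remark}[section]
\newtheorem{propo}[rema]{Proposition}
\newtheorem{theo}[rema]{Theorem}
\newtheorem{defi}[rema]{Definition}
\newtheorem{lemma}[rema]{Lemma}
\newtheorem{corol}[rema]{Corollary}
\newtheorem{assum}[rema]{Assumption}
\numberwithin{equation}{section}
\newcommand{\pf}{\noindent{\it Proof}\hspace{2ex}}
\newcommand{\epfv}{\hspace{1em}$\square$\vspace{1em}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\res}{\operatorname{Res}}
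\newcommand{\re}{\operatorname{Re}}

\begin{document}
\maketitle

\begin{abstract}
The coherence theorem of Huang, Lepowsky and Zhang assumes that products of three logarithmic intertwining operators converge in their whole natural region, continue analytically and have regular singularities. We show that convergence at the single point $(1,g,g^2)$, where $g=(\sqrt5-1)/2$, is enough, and that $g$ cannot be lowered. For ratios slightly below $g$ the category is still monoidal, and we give a necessary and sufficient condition for it to be braided. This covers categories for which the original assumption is false. We also show that the convergence and associativity of products of two intertwining operators imply neither the hexagon nor the pentagon axiom.
\end{abstract}

\tableofcontents
\vspace{2em}

In \cite[Theorem 12.15]{HLZ8}, Huang, Lepowsky and Zhang prove that a suitable category $\cC$ of generalized modules for a M\"obius or conformal vertex algebra is braided monoidal. The structure morphisms exist as soon as the convergence and expansion conditions hold, and these conditions involve only two intertwining operators. For the coherence diagrams, Assumption 12.2 of \cite{HLZ8} requires more: products of three operators must converge whenever $|z_1|>|z_2|>|z_3|>0$, extend analytically to the whole configuration space, and have regular singularities.

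In this paper we replace these three requirements by absolute convergence at one point $(z_1,z_2,z_3)=(1,s,s^2)$. Put
\[
g=\frac{\sqrt5-1}{2}.
\]
If $s\ge g$, then $\cC$ is braided monoidal. There is also an absolute constant $s_0<g$ such that for $s>s_0$ the category is monoidal, and is braided exactly when products of two operators have no monodromy around the equilateral configurations (Theorem \ref{main}). The constant $g$ is optimal (Theorem \ref{ex1}).

One would most like to have no assumption on three operators at all. We prove that this is impossible. There are finite semisimple module categories for simple vertex operator algebras in which the associativity isomorphisms exist and a hexagon diagram does not commute (Theorem \ref{ex1}), or in which the hexagon diagrams commute and the pentagon diagram does not (Theorem \ref{ex2}).

Assumption 12.2 is usually verified by means of the differential equations that come from $C_1$-cofiniteness \cite{H1}. The most general results of this kind are Huang's theorem that the $C_1$-cofinite grading-restricted generalized modules form a braided monoidal category \cite{H2}, and its extension to filtered colimits by McRae and Negron \cite{MN}. Those results dispense with closure under contragredients, which we retain. On the other hand, we use no cofiniteness and no differential equations, and we allow correlation functions to be singular away from the diagonals. Theorem \ref{ex1} gives a braided tensor category which is covered by our theorem, violates Assumption 12.2, and has an irreducible object that is not $C_1$-cofinite. The interpretation of coherence as triviality of monodromy goes back to Moore and Seiberg \cite{MS}, and equilateral configurations already appear in the proof of the hexagon axiom in \cite{HLZ8}.

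Section 1 contains the main theorem. In Section 2 we construct vertex operator algebras whose correlation functions are nonintegral or negative powers of given ones. In Section 3 we use them to produce the examples.

\section{The braided monoidal category structure}

In this section we prove the coherence properties. We use the terminology of \cite{HLZ2}--\cite{HLZ8}, and we write $z_{jk}=z_j-z_k$ and $\rho=e^{\pi i/3}$. Our first assumption combines Assumptions 10.1 and 12.1 of that work.

\begin{assum}\label{as1}
$V$ is a strongly $A$-graded M\"obius or conformal vertex algebra, and $\cC$ is a full subcategory of the category $\mathcal{M}_{sg}$ or $\mathcal{GM}_{sg}$ of strongly $\tilde A$-graded (generalized) $V$-modules. It contains $V$ and is closed under images, contragredients, finite direct sums and $P(z)$-tensor products. On each object the weights are real, and the locally nilpotent part $L(0)_{\rm nil}$ of $L(0)$ is nilpotent.
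\end{assum}

In this section, ``intertwining operator'' means a grading-compatible logarithmic intertwining operator among objects of $\cC$.

\begin{assum}\label{as2}
The convergence and expansion conditions for intertwining maps in $\cC$ hold.
\end{assum}

By \cite[Section 7]{HLZ5} and \cite[Section 9]{HLZ6}, this amounts to the following. Products $\Y_1(w_1,z_1)\Y_2(w_2,z_2)w_3$ converge absolutely for $|z_1|>|z_2|>0$; and for $|z_1|>|z_2|>|z_{12}|>0$, each product is an iterate $\Y^1(\Y^2(w_1,z_{12})w_2,z_2)w_3$, and conversely. Both assumptions are in force throughout this section.

\begin{defi}
{\rm Let $0<s<1$. The {\it $s$-convergence condition} states that for all composable intertwining operators and all vectors, the series
\begin{equation}\label{triple}
\sum_{m,n\in\R}\langle w_0,\Y_1(w_1,z_1)\pi_m(\Y_2(w_2,z_2)\pi_n(\Y_3(w_3,z_3)w_4))\rangle
\end{equation}
converges absolutely at $(z_1,z_2,z_3)=(1,s,s^2)$. Here $\pi_n$ is the projection to weight $n$.

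The {\it monodromy condition} states that near each of the two points $z=\rho^{\pm1}$, each branch of each function
\[
\langle w_0,\Y_1(w_1,z)\Y_2(w_2,1)w_3\rangle,\qquad |z|>1,
\]
extends to a single-valued analytic function on a punctured disk.}
\end{defi}

Assumption 12.2 of \cite{HLZ8} implies Assumption \ref{as2} and the $s$-convergence condition for every $s<1$. Thus Theorem \ref{main} below contains the main theorem of \cite{HLZ8}.

\subsection{The data and the expansions of products}

We write $\boxtimes=\boxtimes_{P(1)}$, and we write $\Y$ without a subscript for the canonical intertwining operator of any tensor product. Positive numbers have real logarithms. The data of \cite[Section 12.2]{HLZ8} are characterized by the following formulas (see also \cite[Section 3.3]{CKM}), in which module maps are extended to completions:
\begin{align}
(f_1\boxtimes f_2)\,\Y(w_1,x)w_2&=\Y(f_1w_1,x)f_2w_2,\nonumber\\
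\A\,\Y(w_1,z_1)\Y(w_2,z_2)w_3&=\Y(\Y(w_1,z_{12})w_2,z_2)w_3\quad(z_1>z_2>z_{12}>0),\label{A}\\
\cR^{\pm1}\,\Y(w_1,x)w_2&=e^{xL(-1)}\Y(w_2,e^{\pm\pi i}x)w_1,\label{R}\\
l\,\Y({\bf 1},x)w=w,&\qquad r\,\Y(w,x){\bf 1}=e^{xL(-1)}w.\label{lr}
\end{align}
By \cite{HLZ3} and \cite{HLZ5}, the homogeneous components of the elements $\Y(w_1,1)w_2$ span $W_1\boxtimes W_2$, and likewise for the products and iterates in (\ref{A}). By the universal property, any product of intertwining operators is the canonical product followed by a module map.

A {\it series of radius $s$ in $(u,v)$} will mean a finite sum of terms
\[
u^av^b(\log u)^j(\log v)^kf(u,v),\qquad a,b\in\R,\quad j,k\in\N,
\]
where $f$ is a power series that converges absolutely for $|u|,|v|\le s$.

\begin{lemma}\label{expand}
Each product $\langle w_0,\Y_1(w_1,1)\Y_2(w_2,x)w_3\rangle$ is a finite sum of terms $x^a(\log x)^jf(x)$ with $f$ analytic for $|x|<1$. Under the $s$-convergence condition, (\ref{triple}) at $(1,u,uv)$ is a series of radius $s$ in $(u,v)$.
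\end{lemma}
\pf We prove the second assertion; the first follows in the same way from the convergence condition. Take the vectors to be doubly homogeneous, and put
\[
c_{mn}=\langle w_0,\Y_1(w_1,1)\pi_m(\Y_2(w_2,1)\pi_n(\Y_3(w_3,1)w_4))\rangle.
\]
Recall that $L(0)_{\rm nil}$ is a module map. By $L(0)$-conjugation, (\ref{triple}) at $(1,u,uv)$ is a finite sum of series of the form $\sum c_{mn}u^mv^n$, for various operators and vectors, multiplied by powers and logarithms of $u$ and $v$. Conversely, $\sum c_{mn}s^{m+n}$ is the series (\ref{triple}) at $(1,s,s^2)$ for the operators $\Y_1$, $s^{-L(0)_{\rm nil}}\Y_2$, $s^{-L(0)_{\rm nil}}\Y_3$ and suitable vectors. So it converges absolutely.

Multiplication by an arbitrary function of the weight modulo $\Z$ is also a module map. Hence the series remains convergent when its terms are multiplied by an arbitrary function of $m+\Z$, or of $n+\Z$. This forces the nonzero terms to lie in finitely many classes modulo $\Z$. Within each class, $m$ and $n$ are bounded below, because the modules are strongly graded.\epfv

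In particular, the $s$-convergence condition implies the $s'$-convergence condition for $s'<s$.

\subsection{The five bracketings of four elements}

Consider the formal series
\begin{align*}
\cS_1&=\langle w_0,\Y_1(w_1,z_1)\Y_2(w_2,z_2)\Y_3(w_3,z_3)w_4\rangle,\\
\cS_2&=\langle w_0,\Y_1(\Y_2(w_1,z_{12})w_2,z_2)\Y_3(w_3,z_3)w_4\rangle,\\
\cS_3&=\langle w_0,\Y_1(\Y_2(\Y_3(w_1,z_{12})w_2,z_{23})w_3,z_3)w_4\rangle,\\
\cS_4&=\langle w_0,\Y_1(\Y_2(w_1,z_{13})\Y_3(w_2,z_{23})w_3,z_3)w_4\rangle,\\
\cS_5&=\langle w_0,\Y_1(w_1,z_1)\Y_2(\Y_3(w_2,z_{23})w_3,z_3)w_4\rangle,
\end{align*}
each formed with arbitrary intertwining operators of appropriate types. We normalize $z_1=1$ and use the dihedral coordinates (see \cite{B}), indexed modulo $5$:
\[
u_1=\frac{z_2}{z_1},\quad u_2=\frac{z_3}{z_2},\quad u_3=\frac{z_{12}}{z_{13}},\quad u_4=\frac{z_{13}}{z_1},\quad u_5=\frac{z_1z_{23}}{z_2z_{13}}.
\]
They satisfy $u_ju_{j+1}+u_{j+3}=1$. If $(u,v)=(u_j,u_{j+1})$, then
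\begin{equation}\label{units}
u_{j+2}=\frac{1-u}{1-uv},\qquad u_{j+3}=1-uv,\qquad u_{j+4}=\frac{1-v}{1-uv}.
\end{equation}
The region $1>z_2>z_3>0$ is the interior of a pentagon with sides $u_j=0$. At its center all the $u_j$ equal $g$. We have
\[
z_2=u_1,\quad z_3=u_1u_2,\quad z_{12}=u_3u_4,\quad z_{13}=u_4,\quad z_{23}=u_1u_4u_5.
\]
Substituting these into $\cS_j$ and expanding (\ref{units}), we regard $\cS_j$ as a formal series in $u_j$, $u_{j+1}$ and their logarithms. The orders of a term in these two variables are its two intermediate weights, up to constants, so each coefficient is a finite sum.

Let $\Lambda$ be the algebra generated by the real powers and the logarithms of $u_1,\dots,u_5$. By (\ref{units}), multiplication by $\Lambda$ preserves the series of radius $s$ in $(u_j,u_{j+1})$.

\begin{propo}\label{five}
Under the $s$-convergence condition, $\cS_j$ is a series of radius $s$ in $(u_j,u_{j+1})$ for each $j$.
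\end{propo}
\pf For $j=1$ this is Lemma \ref{expand}. Put $\theta(x)=e^{xL(1)}(e^{\pi i}x^{-2})^{L(0)}$. By \cite{HLZ2}, each intertwining operator $\Y_k$ determines intertwining operators $\hat\Y_k$, $\check\Y_k$ and $\Y_k^*$ with
\begin{gather*}
\Y_k(w,x)w'=e^{xL(-1)}\hat\Y_k(w',e^{\pi i}x)w,\qquad
\check\Y_k(w',x)w=e^{xL(-1)}\Y_k(w,e^{\pi i}x)w',\\
\langle w_0,\Y_k(w,x)w'\rangle=\langle w',\Y_k^*(\theta(x)w,x^{-1})w_0\rangle.
\end{gather*}
The $L(0)$- and $L(1)$-conjugation formulas give
\[
\theta(z)\Y_k(w,x)=\Y_k\Bigl(\theta(z+x)w,\frac{e^{\pi i}x}{z(z+x)}\Bigr)\theta(z).
\]
Write $-x$ for $e^{\pi i}x$, and put $\tilde w_k=\theta(z_k)w_k$ and $(\tilde z_1,\tilde z_2,\tilde z_3)=(z_3^{-1},z_2^{-1},z_1^{-1})$. These formulas and the $L(-1)$-conjugation and derivative properties yield
\begin{align*}
\cS_3&=\langle e^{z_1L(1)}w_0,\hat\Y_1(w_4,-z_1)\hat\Y_2(w_3,-z_{13})\hat\Y_3(w_2,-z_{12})w_1\rangle,\\
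\cS_4&=\langle w_4,\Y_1^*(\check\Y_2(\check\Y_3(\tilde w_3,\tilde z_{12})\tilde w_2,\tilde z_{23})\tilde w_1,\tilde z_3)w_0\rangle,\\
\cS_5&=\langle e^{z_1L(1)}w_0,\hat\Y_1(\hat\Y_2(w_4,-z_2)\hat\Y_3(w_3,-z_{23})w_2,-z_{12})w_1\rangle,\\
\cS_2&=\langle w_4,\Y_3^*(\tilde w_3,\tilde z_1)\Y_1^*(\check\Y_2(\tilde w_2,\tilde z_{23})\tilde w_1,\tilde z_3)w_0\rangle.
\end{align*}
The formula for $\cS_j$ is an identity of formal series in $(u_j,u_{j+1})$, since every binomial expansion used is in a ratio that vanishes at $u_j=u_{j+1}=0$.

Remove the minus signs, and rescale $\tilde z_1$ to $1$, by $L(0)$-conjugation. The four right-hand sides become finite $\Lambda$-linear combinations of series of the forms $\cS_1\circ\sigma$, $\cS_3\circ\tau$, $\cS_4\circ\sigma$ and $\cS_5\circ\tau$, respectively, where $\sigma(z)=(z_1,z_{13},z_{12})$ and $\tau(z)=z_3\tilde z$. The map $\sigma$ exchanges $u_1$ with $u_4$ and $u_2$ with $u_3$, and fixes $u_5$. The map $\tau$ exchanges $u_1$ with $u_2$ and $u_3$ with $u_5$, and fixes $u_4$. The assertion follows successively for $j=3,4,5,2$.\epfv

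Now fix objects $W_1,\dots,W_4$ and vectors $w_k\in W_k$, and use the canonical intertwining operators. Let $X_j$ be the fourfold tensor product bracketed as in $\cS_j$, and write $\cS_j(w_0)$ for the series with $w_0\in X_j'$. The sides of the pentagon diagram give isomorphisms $a_j:X_j\to X_{j+1}$, namely
\[
\A,\qquad\A,\qquad(\A\boxtimes1)^{-1},\qquad\A^{-1},\qquad(1\boxtimes\A)^{-1}.
\]
Let $B_j$ be the real region $0<u_j,u_{j+1}<s$.

\begin{propo}\label{adjacent}
Assume the $s$-convergence condition with $s>1/2$. For $w_0\in X_{j+1}'$, the sums of $\cS_j(a_j'w_0)$ and $\cS_{j+1}(w_0)$ agree on $B_j\cap B_{j+1}$.
\end{propo}
\pf Write $(u,v)=(u_j,u_{j+1})$. The two bracketings share one pair of parentheses. The corresponding intermediate weight $n$ is the order of a term in $v$, up to a constant. For fixed $n$, the sum over the other weight is a product of two operators in one series, and the corresponding iterate in the other. The ratio of the two arguments of this product is $u_1$, $u_2$, $1-u_3$, $1-u_4$, $u_2$ for $j=1,\dots,5$, respectively. On the side $v=0$ it equals $u$ or $1-u$.

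By (\ref{A}) and Lemma \ref{expand}, these two sums are the expansions, at the two ends of this side, of one function $H_n$. This function is a finite $\Lambda$-linear combination of functions of the ratio that are analytic on $(0,1)$. Expand $H_n$ in $v$ with $u$ fixed. The coefficient of $v^b(\log v)^k$ in $\sum_nH_n$ is a finite sum, so it is analytic for $0<u<1$. It agrees with the corresponding coefficient of the sum of $\cS_j(a_j'w_0)$ for $u$ near $0$, hence for $0<u<s$. It agrees with that of the sum of $\cS_{j+1}(w_0)$ for $u$ near $1$, hence for $1-s<u<1$.

The two sums therefore agree for $u$ near $1/2$ and small $v>0$. Finally,
\[
B_j\cap B_{j+1}=\Bigl\{0<v<s,\ \frac{1-s}{1-sv}<u<s\Bigr\}
\]
is connected.\epfv

When $s\le g$, the regions $B_j$ miss the center of the pentagon. We reach it through complex points, by the argument that underlies Bochner's tube theorem.

\begin{lemma}\label{center}
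There is a number $s_0$ with $1/2<s_0<g$ and the following property. Let $s_0<s<1$, and for $j\in\Z$ let $f_j$ be the sum of a series of radius $s$ in $(u_j,u_{j+1})$. If $f_j=f_{j+1}$ on $B_j\cap B_{j+1}$ for all $j$, then $f_j=f_{j+5}$.
\end{lemma}
\pf For $y\in\C^2$ put $\ell_j(y)=y_1\cos\frac{2\pi j}5+y_2\sin\frac{2\pi j}5$. Since $2\cos\frac\pi5=1/g$, we have $\ell_{j+3}=-g(\ell_j+\ell_{j+1})$. These are the linearizations of the relations $u_ju_{j+1}+u_{j+3}=1$ at the center. Hence in the coordinates $y$ defined by $u_1=ge^{\ell_1(y)}$ and $u_2=ge^{\ell_2(y)}$,
\[
\log(u_j/g)=\ell_j(y)+O(|y|^2)\qquad\mbox{for all }j.
\]

Let $\Sigma_j=\{\re\ell_j<0,\ \re\ell_{j+1}<0\}$. These sets are tubes over real sectors of opening $108^\circ$, successive ones being rotated by $72^\circ$. In particular, $\Sigma_{j-1}\cap\Sigma_{j+1}=\emptyset$. Let $p_j$ be the real point of length $1/2$ on the bisector of $\Sigma_j\cap\Sigma_{j+1}$. Choose real orthonormal coordinates $(a,b)$ in which the negative $a$-axis bisects $\Sigma_j$. Then
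\[
\Sigma_{j-1}\cup\Sigma_j\cup\Sigma_{j+1}=\{\re a<\kappa|\re b|\},\qquad\kappa=\cot54^\circ>1/2.
\]
With $c=a-b^2/40$, this set contains the compact set
\[
K_j=\{|c|\le2,\ |b|=10\}\cup\{|c|\le2,\ \re c\le-1/10,\ |b|\le10\}.
\]
Indeed, $\re a\le-\frac12+\frac12|\re b|$ on the first part and $\re a\le-\frac1{10}+\frac14|\re b|$ on the second.

Let $f$ be analytic near $K_j$. Its Cauchy integral over $|b|=10$, with $c$ fixed, is analytic on $\{|c|<2,\ |b|<10\}$, which contains the unit ball. The integral equals $f$ where $\re c<-1/10$, and in particular near $p_{j-1}$ and $p_j$.

Choose $\delta,M>0$ such that the convex sets
\[
\Sigma_j^*=\{\re\ell_j<-\delta,\ \re\ell_{j+1}<-\delta,\ |y|<M\}
\]
satisfy $K_j\subset\Sigma^*_{j-1}\cup\Sigma^*_j\cup\Sigma^*_{j+1}$ and $p_j\in\Sigma^*_j\cap\Sigma^*_{j+1}$ for all $j$. For small $\epsilon>0$, the number $s_0=ge^{-\epsilon\delta/2}$ exceeds $1/2$, and $|u_j|,|u_{j+1}|<s_0$ on $\epsilon\Sigma_j^*$. Fix such an $\epsilon$.

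If $s>s_0$, then $f_j(\epsilon y)$ is analytic on $\Sigma_j^*$. It agrees with $f_{j+1}(\epsilon y)$ on the convex set $\Sigma_j^*\cap\Sigma_{j+1}^*$, since it does so at the real points. Thus three consecutive functions glue to a function near $K_j$. We obtain an analytic function $F_j$ on the unit ball that equals $f_j(\epsilon y)$ near $p_{j-1}$ and $p_j$. Comparison near $p_j$ gives $F_j=F_{j+1}$. Hence $F_j=F_{j+5}$, and so $f_j=f_{j+5}$.\epfv

\subsection{Products near the equilateral configurations}

\begin{propo}\label{hex}
The hexagon diagrams commute if and only if the monodromy condition holds.
\end{propo}
\pf Let $z$ lie in the lower half plane. Take $\arg z$ and $\arg(z-1)$ in $(-\pi,0)$, and put $-z=e^{\pi i}z$ and $1-z=e^{\pi i}(z-1)$. The following functions take values in the completions of the six vertices of the hexagon diagram for $\cR$, and converge in the indicated parts of the half plane:
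\[
\begin{array}{ll}
F_1=\Y(w_1,z)\Y(w_2,1)w_3,&D_1:\ |z|>1,\\
F_2=\Y(\Y(w_1,z-1)w_2,1)w_3,&D_2:\ |z-1|<1,\\
F_3=\Y(\Y(w_2,1-z)w_1,z)w_3,&D_3:\ |1-z|<|z|,\\
F_4=\Y(w_2,1)\Y(w_1,z)w_3,&D_4:\ |z|<1,\\
F_5=e^{zL(-1)}\Y(w_2,1-z)\Y(w_3,-z)w_1,\qquad&D_5:\ |z|<|1-z|,\\
F_6=e^{zL(-1)}\Y(\Y(w_2,1)w_3,-z)w_1,&D_6:\ |z|>1.
\end{array}
\]
Let $b_1,\dots,b_5$ be $\A$, $\cR\boxtimes1$, $\A^{-1}$, $1\boxtimes\cR$, $\A$. We claim that $b_jF_j=F_{j+1}$ on $D_j\cap D_{j+1}$. Each $D_j$ is a hyperbolic half plane, so these intersections are connected. For $j=1,3,5$, the claim follows from (\ref{A}) on the boundary intervals $(1,2)$, $(1/2,1)$ and $(-\infty,-1)$. For $j=2,4$, formula (\ref{R}) shows that the two sides have the same convergent expansion at $z=1$ and at $z=0$, respectively. Also $\cR F_1=F_6$, by (\ref{R}).

The boundary of each $D_j$ passes through $\rho^{-1}$, and the inner normals there have arguments $-60^\circ$, $60^\circ$, $0^\circ$, $120^\circ$, $180^\circ$, $300^\circ$. So the chain $D_1,\dots,D_6$ winds once around $\rho^{-1}$. Define $P$ by $b_5\cdots b_1=\cR P$. We have shown that $F_1$ continues to the universal cover of the half plane punctured at $\rho^{-1}$, and that one turn multiplies it by $P^{-1}$.

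The components of the functions $F_1$ span $W_1\boxtimes(W_2\boxtimes W_3)$. Therefore these functions are all single-valued around $\rho^{-1}$ if and only if $P=1$, which is the hexagon identity. Each branch of each product is the image of such an $F_1$ under a module map. The same argument in the upper half plane relates the hexagon diagram for $\cR^{-1}$ to the point $\rho$.\epfv

\begin{propo}\label{golden}
Assume the $g$-convergence condition. Then each branch of each product $\varphi(x)=\langle w_0,\Y_1(w_1,1)\Y_2(w_2,x)w_3\rangle$ is bounded near $\rho^{\pm1}$ in the region $|x|<\min(1,|1-x|)$. Moreover, the hexagon diagrams commute.
\end{propo}
\pf In (\ref{triple}), take $w_4={\bf 1}\in V$ and $\Y_3(w_3,z_3){\bf 1}=e^{z_3L(-1)}w_3$. At $(1,u,uv)$ the series becomes
\[
\langle e^{uvL(1)}w_0,\Y_1(w_1,1-uv)\Y_2(w_2,u-uv)w_3\rangle.
\]
By Lemma \ref{expand} and $L(0)$-conjugation, the substitution
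\begin{equation}\label{xuv}
x=\frac{u(1-v)}{1-uv},\qquad\mbox{that is,}\qquad u=\frac{x}{1+v(x-1)},
\end{equation}
turns $\varphi(x)$ into a series of radius $g$ in $(u,v)$. Fix $v$ with $|v|<g$. The sum of this series equals $\varphi(x)$ for small $u$. It does so, with corresponding branches of the logarithms, whenever $0<|u|<g$ and $|x|<1$, because the intersection of two disks on the Riemann sphere is connected.

Let $0<|x|<\min(1,|1-x|)$. Since $g+g^2=1$, we have $|x|<g(1+g|1-x|)$. So we can choose $v$, with $|v|<g$ and $v(x-1)>0$, for which (\ref{xuv}) gives $|u|<g$. Then $\arg u=\arg x$ and $|u|\ge|x|/3$. This proves the first assertion.

We return to the proof of Proposition \ref{hex}. Apply the first assertion to $F_1$ with $x=1/z$, to $F_4$ with $x=z$, and, after skew-symmetry, to $F_2$ with $x=1-z$. It also applies to their derivatives, by the $L(-1)$-derivative property. The three resulting regions are those in which one of $1$, $|z|$, $|1-z|$ is strictly the smallest, and their closures cover a neighborhood of $\rho^{-1}$.

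Let $f$ be a doubly homogeneous component of the continuation of $F_1$. It takes values in a finite-dimensional $P$-stable space. All derivatives of $f$ are bounded near $\rho^{-1}$ in each sector of finite opening on the universal cover. Hence each derivative has a limit at $\rho^{-1}$ that is independent of the direction. It follows that $(P-1)f=O(|z-\rho^{-1}|^n)$ for every $n$. Write $(P-1)f=(z-\rho^{-1})^{\Theta}f_0$, where $e^{2\pi i\Theta}=P^{-1}$. Then $f_0$ is single-valued and vanishes to infinite order, so $f_0=0$. Thus $P=1$. The other hexagon diagram is treated in the same way.\epfv

\subsection{The coherence theorem}

\begin{theo}\label{main}
There is a constant $s_0<g$ such that for all $V$ and $\cC$ satisfying Assumptions \ref{as1} and \ref{as2}, the following hold:
\begin{enumerate}
\item If the $s$-convergence condition holds for some $s>s_0$, then $(\cC,\boxtimes,V,\A,l,r)$ is an additive monoidal category, and $\cR$ is a braiding on it if and only if the monodromy condition holds.
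\item If the $s$-convergence condition holds for some $s\ge g$, then $(\cC,\boxtimes,V,\A,l,r,\cR)$ is an additive braided monoidal category.
\end{enumerate}
\end{theo}
\pf Take $s_0$ from Lemma \ref{center}, and let $s>s_0$. Choose $w^{(j)}\in X_j'$ for $j\in\Z$ with $w^{(j)}=a_j'w^{(j+1)}$, the element $w^{(6)}\in X_1'$ being arbitrary. By Propositions \ref{five} and \ref{adjacent}, Lemma \ref{center} applies to the sums of the series $\cS_j(w^{(j)})$. Therefore $\cS_1(w^{(1)}-w^{(6)})=0$ for all $w_1,\dots,w_4$.

The coefficients of $\Y(w_2,u)\Y(w_3,uv)w_4$ span $W_2\boxtimes(W_3\boxtimes W_4)$. So $w^{(1)}-w^{(6)}$ annihilates $\Y(w_1,1)w$ for every $w$ in this module, and is zero. Thus $a_5\cdots a_1=1$, and the pentagon diagram commutes.

By (\ref{A}), (\ref{lr}) and Taylor's theorem, both $1\boxtimes l$ and $(r\boxtimes1)\A$ send $\Y(w_1,z_1)\Y({\bf 1},z_2)w_2$ to $\Y(w_1,z_1)w_2$. So the triangle diagram commutes. The equality $l_V=r_V$ follows from (\ref{lr}). The remaining assertions follow from Propositions \ref{hex} and \ref{golden}.\epfv

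\begin{corol}
If $\cC$ is abelian and satisfies the $g$-convergence condition, then it is a braided tensor category.\hspace{1em}$\square$
\end{corol}

\section{Powers of a vertex operator algebra}

In this section we construct the algebras needed for our examples. The underlying spaces are symmetric powers with an arbitrary exponent, of the kind familiar from representation theory in complex rank \cite{E}, \cite{EA}. Fix $t\in\R\setminus\{0,1,2,\dots\}$.

\begin{assum}\label{asU}
$U=\coprod_{a\in G}U^a$ is a vertex operator algebra graded by an abelian group $G$, with $\omega\in U^0$. It has no negative weights, $U_{(0)}=\C{\bf 1}$, and it has a nondegenerate invariant bilinear form $(\cdot,\cdot)$.
\end{assum}

Then $U$ is simple, and the form pairs $U^a$ with $U^{-a}$. We use two standard consequences of simplicity \cite[Section 4.5]{LL}: for nonzero $\xi,\eta\in U$,
\begin{equation}\label{simple}
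U={\rm span}\{v_n\xi\mid v\in U,\ n\in\Z\},\qquad Y(\xi,x)\eta\ne0.
\end{equation}
We call $a\in G$ {\it admissible} if the lowest weight space of $U^a$ is one-dimensional. In that case let $e_a$ span it, with $e_0={\bf 1}$, and let $U^a_+$ be the sum of the other weight spaces. If $a$ is admissible, so is $-a$.

\subsection{The algebra and its modules}

For a vertex algebra $N$, let $E(N)$ be the universal enveloping vertex algebra of $N$ viewed as a vertex Lie algebra \cite{P}. It is generated by a copy of $N$, with the same products $v_nv'$ for $n\ge0$. It has a Poincar\'e--Birkhoff--Witt filtration with associated graded space ${\rm Sym}(N)$. Its modules are the restricted modules for the Lie algebra of modes of $N$. The copy ${\bf 1}_N$ of the vacuum is central. Put
\[
V^{(t)}=E(U^0)/({\bf 1}_U-t{\bf 1}).
\]
This is a vertex operator algebra with conformal vector $\omega$, no negative weights, and weight zero space $\C{\bf 1}$.

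For admissible $a$, put
\[
W_a=\coprod_{k\ge0}e_a^{t-k}\,{\rm Sym}^k(U^a_+).
\]
An operator $X$ on $U^a$ acts on $W_a$ as a derivation $dX$. The map $d$ preserves commutators, and $d(1)=t$. So the operators $d(v_n)$, $v\in U^0$, make $W_a$ a grading-restricted $V^{(t)}$-module with real weights and semisimple $L(0)$. For $m\in{\rm Sym}^k(U^a_+)$,
\begin{equation}\label{lead}
dX(e_a^{t-k}m)=(t-k)\,e_a^{t-k-1}(Xe_a)_+\,m+(\mbox{terms of degree}\le k),
\end{equation}
where $(\cdot)_+$ is the projection to $U^a_+$.

Let $\Phi$ be a multilinear map from $U^{a_1}\times\cdots\times U^{a_n}$ to a commutative algebra of series. Suppose that $\Phi(e_{a_1},\dots,e_{a_n})$ is invertible and that its $t$-th power has been chosen. Define $\Phi^{[t]}$ on $W_{a_1}\times\cdots\times W_{a_n}$ by
\[
\Phi^{[t]}(\xi_1^t,\dots,\xi_n^t)=\Phi(\xi_1,\dots,\xi_n)^t,
\]
where both sides are expanded as formal power series about $\xi_j=e_{a_j}$. This determines $\Phi^{[t]}$, since $\binom tk\ne0$ for all $k$. Now $dX(\xi^t)$ is the derivative of $\xi^t$ in the direction $X\xi$. Hence for $\partial=0$ or $\partial=d/dx$, the chain rule gives
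\begin{equation}\label{chain}
\sum_j\Phi(\dots,X_j\xi_j,\dots)=\partial\Phi\quad\Longrightarrow\quad\sum_j\Phi^{[t]}(\dots,dX_j\,w_j,\dots)=\partial\Phi^{[t]}.
\end{equation}
Here the $X_j$ may have coefficients in the algebra of series.

\begin{propo}
Each $W_a$ is irreducible, $W_a'\cong W_{-a}$, and $W_0\cong V^{(t)}$. In particular, $V^{(t)}$ is simple and self-contragredient.
\end{propo}
\pf By (\ref{simple}), (\ref{lead}) and induction on $k$, the vector $e_a^t$ generates $W_a$. The $t$-th power of the bilinear form pairs $W_{-a}$ with $W_a$. It is invariant by (\ref{chain}). It is nondegenerate, since in degree $k$ it is a nonzero multiple of the usual pairing of symmetric powers. A nonzero submodule of $W_a$ must pair nontrivially with the generator $e_{-a}^t$, and so contains $e_a^t$. Finally, ${\bf 1}\mapsto e_0^t$ defines a module map $V^{(t)}\to W_0$, which is bijective by (\ref{lead}) and the Poincar\'e--Birkhoff--Witt theorem.\epfv

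\subsection{The intertwining operators and their compositions}

Suppose that $a$, $b$ and $a+b$ are admissible and that
\[
c_{a,b}=(e_{-a-b},Y(e_a,1)e_b)\ne0.
\]
Define $\Y_{a,b}$ by requiring that $(\cdot,\Y_{a,b}(\cdot,x)\cdot)$ be the $t$-th power of $(\cdot,Y(\cdot,x)\cdot)$.

\begin{propo}\label{power}
$\Y_{a,b}$ is a nonzero intertwining operator of type $\binom{W_{a+b}}{W_a\,W_b}$. Any composition of such operators is $\Phi^{[t]}$, where $\Phi$ is the corresponding composition of vertex operators of $U$. Thus its matrix coefficients are expansions of functions
\begin{equation}\label{FR}
F^{t-k}R.
\end{equation}
Here $F$ is the correlation function in $U$ of the lowest weight vectors, $k\in\N$, and $R$ is rational with poles only at $z_j=0$ and $z_j=z_l$. Neither $k$ nor $R$ depends on the bracketing, and the branch of $F^t$ does not depend on the vectors.
\end{propo}
\pf The $L(-1)$-derivative property, and each component of the Jacobi identity for $v\in U^0$, have the form of the left-hand side of (\ref{chain}). So they hold for $\Y_{a,b}$. Lower truncation follows from the grading.

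Since $U^0$ generates $V^{(t)}$, Dong's lemma shows that each $\Y_{a,b}(w,x)$ is local with all vertex operators of $V^{(t)}$. By \cite[Section 4]{L2}, the local operators satisfying the $L(-1)$-bracket formula form a weak module, and intertwining operators are the module maps into it. The map $w\mapsto\Y_{a,b}(w,x)$ commutes with the generators, so it is a module map.

By definition, $\Y_{a,b}(\xi^t,1)\eta^t=(Y(\xi,1)\eta)^t$. By $L(0)$-conjugation, a composition can be computed with all operators evaluated at $1$ and with a factor $q^{L(0)}$, in a separate variable $q$, on each intermediate module. Let $h$ be the weight of $e_{a+b}$. Then $q^{L(0)-h}Y(\xi,1)\eta$ is a power series in $q$, $\xi-e_a$ and $\eta-e_b$, whose constant term is a nonzero multiple of $e_{a+b}$. It may therefore be substituted into the defining formula of the next operator. Induction proves the second assertion. The binomial expansion and the rationality of correlation functions in $U$ then give (\ref{FR}).\epfv

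\subsection{The fusion rules}

Let $Y^o(v,y)$ be the adjoint of $Y(v,y)$ on $U$, and put
\[
Y_\infty(v,y)=Y^o(v,y),\qquad Y_1(v,y)=Y(v,y-1),\qquad Y_0(v,y)=Y(v,y).
\]
Let $\mathcal O=\C[y,y^{-1},(y-1)^{-1}]$. For nonzero $\xi_\infty,\xi_1,\xi_0\in U$, let $\Psi(\xi_\infty,\xi_1,\xi_0)$ be the space of linear maps $\psi:U\to\mathcal O$ with the following property: for $p=\infty,1,0$, there is $\lambda_p\in U^*$ such that the Laurent expansion of $\psi(v;y)$ at $p$ is $\lambda_p(Y_p(v,y)\xi_p)$ for all $v$. By (\ref{simple}), $\psi$ and any one $\lambda_p$ determine each other.

\begin{lemma}\label{Psi}
$\dim\Psi(\xi_\infty,\xi_1,\xi_0)\le1$.
\end{lemma}
\pf Let $\psi$ lie in this space and let $u,v\in U$. For large $M$, put $\chi(y)=y^M(y-1)^M$ and consider
\[
y_0^M\chi(y+y_0)\chi(y)\,\psi(Y(u,y_0)v;y)\in\mathcal O[[y_0]].
\]
By associativity, its expansion at $y=p$ is the result of substituting $y_1=y+y_0$ into
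\[
(y_1-y)^M\chi(y_1)\chi(y)\,\lambda_p(Y_p(u,y_1)Y_p(v,y)\xi_p).
\]
For $p=0,1$, locality makes this a power series in $y_1-p$ and $y-p$. So the coefficients of the powers of $y_0$ are polynomials in $y$. For $p=\infty$, its total degree is bounded above. The whole series is therefore a polynomial. Consequently there is one rational function $\psi(u,v;y_1,y)$ whose iterated expansions at each $p$ are $\lambda_p(Y_p(u,y_1)Y_p(v,y)\xi_p)$ and $\lambda_p(Y_p(v,y)Y_p(u,y_1)\xi_p)$. Its finite poles lie on $y_1=y$ and $y_1,y\in\{0,1\}$.

Put $\psi'(v;y)=\res_{y_1=0}\,y_1^n\psi(u,v;y_1,y)$. Its expansion at $0$ is $\lambda_0(Y(v,y)u_n\xi_0)$. We claim that it still has the required property at $1$, that is, that
\[
v_m\xi_1\mapsto\res_{y=1}(y-1)^m\psi'(v;y)
\]
is a well-defined functional. Suppose that $\sum_jv^j_{m_j}\xi_1=0$. The rational function
\[
\sum_j\res_{y=1}(y-1)^{m_j}\psi(u,v^j;y_1,y)
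\]
has expansion $\lambda_1(Y(u,y_1-1)\sum_jv^j_{m_j}\xi_1)=0$ at $y_1=1$, so it vanishes. Since residues at distinct points commute, the claim follows. The same argument applies at $\infty$.

By (\ref{simple}), a sum of such operations replaces $\xi_0$ by ${\bf 1}$ and leaves $\lambda_0$ unchanged. This embeds our space in $\Psi(\xi_\infty,\xi_1,{\bf 1})$. Doing the same at the other two points embeds it in $\Psi({\bf 1},{\bf 1},{\bf 1})$. For $\psi$ in this last space and $v$ of positive weight, $\psi(v;y)$ is a polynomial vanishing at $\infty$, and hence is zero. Since $\psi({\bf 1};y)$ is constant, the dimension is at most one.\epfv

\begin{propo}\label{fusion}
Let $a,b,c$ be admissible. If $c\ne a+b$, every intertwining operator of type $\binom{W_c}{W_a\,W_b}$ is zero. If $c=a+b$ and $c_{a,b}\ne0$, every such operator is a multiple of $\Y_{a,b}$.
\end{propo}
\pf Put $(\xi_\infty,\xi_1,\xi_0)=(e_{-c},e_a,e_b)$. Let $\mathfrak g$ be the span of the triples of operators $X_p=\res_{y=p}f(y)Y_p(v,y)$, for $v\in U^0$ and $f\in\mathcal O$. An intertwining operator is determined by its trilinear form at $x=1$. By the Jacobi identity, this form is annihilated by $dX_\infty+dX_1+dX_0$.

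Let $D\subset U^{-c}\oplus U^a\oplus U^b$ be the image of $\mathfrak g$ under $(X_p)\mapsto(X_p\xi_p)$. Three Laurent series come from one element of $\mathcal O$ if and only if their residues against each element of $\mathcal O$ sum to zero. Hence a functional $(\lambda_p)$ annihilating $D$ gives, after extension by zero, an element of $\Psi(\xi_\infty,\xi_1,\xi_0)$ supported on $U^0$. By Lemma \ref{Psi} and (\ref{simple}), this element is a multiple of the nonzero element
\[
v\mapsto(e_{-c},Y(v,y)Y(e_a,1)e_b),
\]
which is supported on $U^{c-a-b}$.

If $c\ne a+b$, it follows that $D$ is the whole space. If $c=a+b$ and $c_{a,b}\ne0$, a nonzero annihilating functional has $\lambda_p(\xi_p)\ne0$. In both cases $D$ projects onto $U^{-c}_+\oplus U^a_+\oplus U^b_+$. By (\ref{lead}) and induction on the total degree, the trilinear form is then determined by its value at $(e_{-c}^t,e_a^t,e_b^t)$. If $c\ne a+b$, an element of $\mathfrak g$ with image $(0,e_a,0)$ shows that $t$ times this value is zero.\epfv

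\section{The sharpness of the assumptions}

In this section $A=\tilde A=0$. Our categories consist of the finite direct sums of a set of irreducible modules that is stable under contragredients. They are closed under images, and their tensor products are read off from the fusion rules.

We verify Assumption \ref{as2} as follows. Suppose that each relevant four-point function $F$ in (\ref{FR}), as a function of $x=z_2/z_1\ne0,1$, vanishes at most at $x=\rho^{\pm1}$. Then the expansion of (\ref{FR}) as a product converges for $0<|x|<1$, and its expansion as an iterate converges for $0<|1-x|<|x|$. Where both converge, they differ only by the choice of a branch of $F^t$. This is a nonzero scalar independent of the vectors, so products are iterates and conversely.

\subsection{The hexagon diagrams}

Let $U$ be the rank one Heisenberg vertex operator algebra, graded by $G=\Z/2\Z$ according to parity. Both degrees are admissible, with $e_1$ the generator of weight $1$, and all the $c_{a,b}$ are nonzero. Let $\cC_t$ be the category of finite direct sums of the $V^{(t)}$-modules $W_0=V^{(t)}$ and $W_1$.

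\begin{theo}\label{ex1}
The category $\cC_t$ satisfies Assumptions \ref{as1} and \ref{as2}, and the $s$-convergence condition for every $s<g$. It is monoidal, and $\cR$ is a braiding if and only if $2t\in\Z$. In particular:
\begin{enumerate}
\item The number $g$ in Part 2 of Theorem \ref{main} cannot be replaced by a smaller one, even for simple self-contragredient vertex operator algebras.
\item $\cC_{-1}$ is a braided tensor category. It does not satisfy Assumption 12.2 of \cite{HLZ8}, and its object $W_1$ is not $C_1$-cofinite.
\end{enumerate}
\end{theo}
\pf Proposition \ref{fusion} gives $W_a\boxtimes W_b=W_{a+b}$, so Assumption \ref{as1} holds. A four-point function $F$ is a monomial in $x$ and $1-x$ unless all four vectors are $e_1$. In that case, up to sign,
\[
F=1+\frac1{x^2}+\frac1{(1-x)^2}=\frac{(x^2-x+1)^2}{x^2(1-x)^2}.
\]
Its zeros are double zeros at $\rho^{\pm1}$. So Assumption \ref{as2} holds. By (\ref{FR}), the monodromy condition holds exactly when $2t\in\Z$.

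A nonzero five-point function $F$ contains $e_1$ at most four times. The coordinates $u_1,\dots,u_5$ are cross ratios of the five quadruples of points. Hence $F$ is a monomial in the $u_j$, possibly multiplied by one factor $(u_j^2-u_j+1)^2$.

Let $(u,v)=(u_1,u_2)$ with $|u|,|v|<g$. We claim that no $u_j$ equals $\rho^{\pm1}$. For $j=1,2,4$ this holds because $|u_1|$, $|u_2|$ and $|1-u_4|$ are less than $1$. The number $1-u_3$ is the $x$ of (\ref{xuv}). If $x=\rho^{\mp1}$, then $|u|\ge1/(1+|v|)>g$, a contradiction. The case $j=5$ follows by exchanging $u$ and $v$. Thus (\ref{FR}) is $u^av^b$ times a function analytic for $|u|,|v|<g$, and the $s$-convergence condition holds for all $s<g$.

Theorem \ref{main} now gives the second sentence of the theorem. Taking $t=1/3$ gives Part 1. For $t=-1$, the product of lowest weight vectors is a multiple of $1/F$, which has a pole at $\rho$. By Proposition \ref{golden}, the $g$-convergence condition fails, and with it Assumption 12.2. If $W_1$ were $C_1$-cofinite, then by \cite{H1} this function would satisfy a linear differential equation with no singular points other than $0,1,\infty$. It could not then have this pole.\epfv

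\subsection{The pentagon diagram}

We first choose a five-point function. For each of the fifteen partitions $T=\{\{i,j\},\{k,l\},\{m\}\}$ of $\{1,\dots,5\}$, fix such a labeling and put
\[
\Omega_T=\bigl(z_{ij}^2\,z_{kl}^2\,z_{im}z_{jm}z_{km}z_{lm}\,z_{ik}z_{jl}\bigr)^{-1},\qquad\Omega=\sum_T\Omega_T.
\]
Let $\Omega_1,\Omega_2,\Omega_3$ be the terms whose pairs are $\{1,2\}$ together with $\{3,4\}$, $\{4,5\}$, $\{5,3\}$, respectively. With $\zeta=\rho^2$, put
\[
Q=\Omega^3-(\Omega_1+\Omega_2+\Omega_3)^3+(\Omega_1+\zeta\Omega_2+\zeta^2\Omega_3)^3.
\]
This is a linear combination of monomials $\prod_{i<j}z_{ij}^{-n_{ij}}$ with $0\le n_{ij}=n_{ji}\le6$ and $\sum_{j\ne i}n_{ij}=12$.

We compute its leading coefficient at $z_i=z_j$, with this common point sent to $\infty$. Put $p=z_{kl}$, $q=z_{lm}$ and $r=z_{mk}=-p-q$, taking $(k,l,m)=(3,4,5)$ if $\{i,j\}=\{1,2\}$. The three functions $\Omega_T$ with a double pole at $z_i=z_j$ contribute $-1/(pqr)$ times $1/p$, $1/q$ and $1/r$. We have
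\[
-(qr+rp+pq)=(q-\zeta p)(q-\zeta^2p),\qquad-(qr+\zeta rp+\zeta^2pq)=(q-\zeta^2p)^2.
\]
If $\{i,j\}\ne\{1,2\}$, at most one of $\Omega_1,\Omega_2,\Omega_3$ has a double pole, so the last two terms of $Q$ cancel to leading order. Thus the coefficient of $z_{ij}^{-6}$ in $Q$ is
\begin{equation}\label{boundary}
\frac{(q-\zeta p)^3(q-\zeta^2p)^3}{(pqr)^6}\quad\mbox{if }\{i,j\}\ne\{1,2\},\qquad\quad
\frac{(q-\zeta^2p)^6}{(pqr)^6}\quad\mbox{if }\{i,j\}=\{1,2\}.
\end{equation}

For $I\subset\{1,\dots,5\}$, let $\delta_I\in\Z^5$ be its indicator vector. Put $\delta=(1,\dots,1)$ and $G=\Z^5/\Z\delta$, and let $a_I\in G$ be the class of $\delta_I$.

\begin{lemma}\label{UQ}
There is a $G$-graded algebra $U$ satisfying Assumption \ref{asU} such that all the $a_I$ are admissible, $c_{a_I,a_J}\ne0$ for disjoint $I$ and $J$, and the five-point function of $e_{a_{\{1\}}},\dots,e_{a_{\{5\}}}$ is $Q$. For a partition into four nonempty sets, the four-point function of the lowest weight vectors is a nonzero multiple of (\ref{boundary}).
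\end{lemma}
\pf For each monomial $\mu$ of $Q$ and each $i<j$, take a $\beta\gamma$ pair $\beta^\mu_{ij},\gamma^\mu_{ij}$ of weights $(1/2,1/2)$. Let $\mathcal F$ be the even part of the algebra they generate. The vectors
\[
v_i^\mu=\prod_{j>i}(\beta^\mu_{ij})^{n_{ij}}\prod_{j<i}(\gamma^\mu_{ji})^{n_{ij}}
\]
are primary of weight $6$. For a proper nonempty subset $I$, we have $\sum_{i\in I,\,j\notin I}n_{ij}\ge12$. By Wick's theorem, the five-point function of $v_1^{\mu_1},\dots,v_5^{\mu_5}$ therefore vanishes unless all the $\mu_i$ are equal, and then it is a nonzero multiple of that monomial. So suitable linear combinations $v_i$ of the $v_i^\mu$ have five-point function $Q$.

Let $N$ be the vertex subalgebra of $\mathcal F\otimes\C[\epsilon_1,\dots,\epsilon_5]/(\epsilon_1^2,\dots,\epsilon_5^2)$ generated by $\omega$ and the $\epsilon_iv_i$. Write $N=\coprod_IN_I$ according to the monomials in the $\epsilon_i$. If $I$ is proper and nonempty, each term of an element of $N_I$ contains at least twelve free fields with no partner, so its weight is at least $6$. In particular, $N_{(0)}$ is spanned by ${\bf 1}_N$ and $\epsilon=\epsilon_1\cdots\epsilon_5$.

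The space $N_{\{i\}}$ is the Virasoro module generated by $\epsilon_iv_i$, so its weight $6$ space is one-dimensional. The space $N_{\{i,j\}}$ is spanned by the products of $N_{\{i\}}$ with $N_{\{j\}}$. It has no weights below $6$, so by the Virasoro Ward identities a functional on its weight $6$ space is determined by its value on $(\epsilon_iv_i)_5(\epsilon_jv_j)$. Hence this vector spans that space.

Put $\tilde U=E(N)/({\bf 1}_N-{\bf 1},\ \epsilon-{\bf 1})$. This is a $G$-graded vertex operator algebra with no negative weights, $\tilde U_{(0)}=\C{\bf 1}$, and $L(1)\tilde U_{(1)}=L(1)N_{(1)}=0$. By \cite{L1}, it has a nonzero invariant bilinear form. Let $U$ be the quotient by the radical.

If $I$ is proper and nonempty, a Poincar\'e--Birkhoff--Witt monomial of degree $a_I$ has weight at least $6$, with equality only if it is a single element of $N_I$. Thus for $|I|=1,2$, the space $U^{a_I}$ has no weights below $6$, and its weight $6$ space has dimension at most one.

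Next take a partition of $\{1,\dots,5\}$ into nonempty sets $I_1,\dots,I_n$, and one element from each $N_{I_k}$. We claim that their correlation function in $U$ is the coefficient of $\epsilon$ in their $N_{(0)}$-valued correlation function in $N$. This is clear for $n=1$. For $n>1$, both functions are rational in the first variable and vanish at $\infty$. Their principal parts involve only the nonnegative products, so they agree by induction. This proves the claim.

In particular, the five-point function of the $\epsilon_iv_i$ in $U$ is $Q$. The leading coefficients (\ref{boundary}) are nonzero, so the weight $6$ spaces above are nonzero. Hence $a_I$ is admissible for $|I|\le2$, and for the remaining $I$ by duality. The four-point functions are as stated.

Finally, the nonvanishing of $c_{a_I,a_J}$ is symmetric in $I$, $J$ and the complement of $I\cup J$. It is clear if one of these sets is empty. For sizes $1,1,3$, it holds because $(\epsilon_iv_i)_5(\epsilon_jv_j)\ne0$ in $U$. For sizes $2,2,1$, it holds because (\ref{boundary}) has a pole of order exactly $6$ at each of $p=0$, $q=0$ and $r=0$.\epfv

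\begin{theo}\label{ex2}
There are a simple vertex operator algebra $V$ and a semisimple category $\cC$ of $V$-modules with $32$ simple objects, with the following properties. Assumptions \ref{as1} and \ref{as2} hold, the $s$-convergence condition holds for some $s>0$, and the hexagon diagrams commute. The pentagon diagram does not commute.
\end{theo}
\pf Take $U$ from Lemma \ref{UQ}, and take $t=1/3$. Let $M(0)$ be the rank five Heisenberg vertex operator algebra, with its conformal vector shifted so that the Fock module $M(\lambda)$ has lowest weight $(\lambda,\lambda-\delta)/2$ and contragredient $M(\delta-\lambda)$. Put
\[
V=V^{(1/3)}\otimes M(0),\qquad M_I=W_{a_I}\otimes M(\delta_I).
\]
Let $\cC$ consist of the finite direct sums of the irreducible modules $M_I$. Then $V=M_\emptyset$, and $M_I'$ is the module attached to the complement of $I$.

Finite fusion rules are multiplicative for tensor products of algebras \cite[Theorem 2.10]{ADL}. Fock modules fuse by addition of their labels. So by Proposition \ref{fusion}, $M_I\boxtimes M_J$ is $M_{I\cup J}$ if $I\cap J=\emptyset$, and is zero otherwise. Assumption \ref{as1} follows.

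For three sets, a nonzero product or iterate exists exactly when they are pairwise disjoint. Consider the corresponding function $F$. It is a monomial if one of the three sets or the complement of their union is empty. Otherwise, by (\ref{boundary}), it is a monomial times $(x^2-x+1)^3$ or $(x-\rho^{\pm1})^6$. The Heisenberg factor contributes only rational functions with poles at $x=0,1$. Hence Assumption \ref{as2} holds. The orders of the zeros are divisible by $3$, so the monodromy condition holds, and the hexagon diagrams commute by Proposition \ref{hex}.

Each of the finitely many five-point functions $F$ is a monomial times a function that is analytic and nonzero at $u_1=u_2=0$. This gives the $s$-convergence condition for small $s$.

Consider the pentagon diagram for $M_{\{1\}},\dots,M_{\{4\}}$, with $z_5=\infty$ and $z_4=0$. By (\ref{boundary}), $Q$ is a monomial in the $u_j$ times a function $Q_0$ that is analytic and nonzero along the boundary of the pentagon. For lowest weight vectors, $\cS_j$ is a constant times a monomial in real powers of the $u_k$ times the expansion of $Q_0^{1/3}$ at the $j$-th vertex.

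The leading coefficients of $\cS_j(a_j'w_0)$ and $\cS_{j+1}(w_0)$ along their common side are a product and an iterate related by (\ref{A}). They are therefore analytic continuations of each other along that side. It follows that $a_5\cdots a_1$ is the scalar $\zeta^{\pm\nu}$, where $\nu$ is the winding number of $Q_0$ along the boundary.

After removal of a monomial, $\Omega$ is real and nonzero on the boundary. So $\nu$ is also the winding number of $Q/\Omega^3$. By (\ref{boundary}), this function equals $1$ on four sides. On the side $z_1=z_2$ it equals
\[
\Bigl(\frac{q/p-\zeta^2}{q/p-\zeta}\Bigr)^3,\qquad0\le q/p\le\infty.
\]
The argument of the numerator decreases from $\pi/3$ to $0$, and that of the denominator increases from $-\pi/3$ to $0$. Thus $\nu=\pm1$, and $a_5\cdots a_1$ is a primitive cube root of unity.\epfv

\begin{rema}
{\rm Theorem \ref{ex2} shows that the hypothesis on three operators in Theorem \ref{main} can be neither omitted nor weakened to convergence for some unspecified $s>0$, even when the monodromy condition holds. We have found the optimal constant for the braided structure, but not the least possible value of $s_0$; we have shown only that it lies strictly between $0$ and $g$. We also leave open whether Assumptions \ref{as1} and \ref{as2} alone suffice when $V$ is strongly finitely generated.}
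\end{rema}

\end{document}
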